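\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\eps}{\epsilon}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The cyclic theory of Hopf algebroids via the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroids, Hopf-cyclic (co)homology, cyclic duality, bar construction}
\subjclass[2020]{16T05, 16E40; 19D55}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kowalzig and Posthuma that the
Hopf-cyclic complex of a Hopf algebroid is para-cocyclic, and cocyclic exactly
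when the antipode is an involution. The same argument identifies its cyclic
dual. We observe that the Hopf-Galois map makes the bar and cobar constructions
share all their operators but one on either side, and that the cyclic relations
follow formally from this overlap. No property of the antipode is used beyond
its defining axioms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hopf algebroids describe symmetries over a noncommutative base, and their cyclic
cohomology is a source of characteristic classes for such symmetries. For Hopf
algebras this theory goes back to Connes and Moscovici \cite{CM98} and Crainic
\cite{Cra}; the first example over a nontrivial base appeared in \cite{CM01}. For
Hopf algebroids in the sense of B\"ohm and Szlach\'anyi \cite{BSz}, the
foundations were laid by Kowalzig and Posthuma \cite{KP} in two theorems. The first
states that the Connes-Moscovici operators make the cobar construction
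para-cocyclic, with $\tau_n^{n+1}=S^2\otimes\cdots\otimes S^2$. The second
identifies the cyclic dual with a bar construction.

Several routes to the first theorem and its variants are known. Khalkhali and
Rangipour \cite{KR04} postulate an identity in degree two for an involutive
antipode, and verify the relations from it by computing with iterated coproducts.
In \cite{KP}, following \cite{Cra}, the operators are pushed down from an
auxiliary para-cocyclic module by taking coinvariants. This requires an induction
based on the anti-comultiplicativity of $S$ and a table of further antipode
identities. Coefficients are treated along the same lines in \cite{KK}. Finally,
there are categorical constructions, by distributive laws \cite{BS,KKS} or by
centres and trace functors \cite{KoSh,Kow}, whose hypotheses then have to be checked
for Hopf algebroids. Cyclic duality is established afterwards by a separate
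computation, in \cite{KR05} for Hopf algebras and in \cite{KP,KK} for Hopf
algebroids.

In this paper we reverse the order. Before any cyclic operator is considered, the
Hopf-Galois map identifies the bar and cobar constructions as graded modules,
and matches their operators in degree $n$ as follows:
\[
\begin{array}{lcccccccc}
\text{bar:}  & d_0 & d_1 & \cdots & d_n & s_0 & \cdots & s_n & \\
\text{cobar:}&     & \sigma_0 & \cdots & \sigma_{n-1} & \delta_0 & \cdots & \delta_n & \delta_{n+1}.
\end{array}
\]
Any two of these operators lie in a common row, and are therefore related by a
simplicial or cosimplicial identity, with the single exception of $d_0$ and
$\delta_{n+1}$. \emph{The composite of this exceptional pair is the cyclic
operator.} The para-cocyclic relations thus hold for formal reasons, and the
duality of faces and degeneracies is already in place. Two of the relations then
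give $\tau_n^{n+1}$.

In this way the auxiliary module, the coinvariants and the table of identities
all disappear. We use neither the anti-multiplicativity nor the
anti-comultiplicativity of $S$, and the degree two identity of \cite{KR04} is a
by-product instead of an input. The right coproduct is needed only for the
two-line inversion of the Hopf-Galois map.

The ingredients are known. The Hopf-Galois map and its inverse are from
\cite{Sch00,BSz}, and its iterates are those of \cite{KP}. The description of
para-cyclic structures by an extra degeneracy is due to Dwyer and Kan \cite{DK}
(see also \cite[\S1]{Get}), and Lemma \ref{overlap} is a rewording of it.
What is new, to our knowledge, is to obtain their relations from the overlap
of the two constructions, and to deduce the required properties of $S$
from these relations.

\medskip
\noindent{\bf Outline.}
In \S\ref{sec:hopf} we recall the axioms and invert the Hopf-Galois map. The two
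theorems are stated in \S\ref{sec:basic} and proved in
\S\S\ref{sec:bar}--\ref{sec:dual}. In \S\ref{sec:ex} we illustrate the method on
groups and show that it also covers coefficients.

\section{Hopf Algebroids}
\label{sec:hopf}

\subsection{Bialgebroids}
(cf.\ \cite{Boe}) All algebras are unital and associative over a commutative ring
$k$; nothing is assumed flat or projective. A \emph{left bialgebroid} is an algebra
$\calH$ with algebra maps $s_l:A_l\to\calH$ and $t_l:A_l^\op\to\calH$ whose images
commute, together with an $A_l$-coring structure $(\Delta_l,\eps_l)$ on the
bimodule $a\cdot h\cdot a'=s_l(a)t_l(a')h$. The coproduct
$\Delta_lh=h_{(1)}\otimes h_{(2)}$ must satisfy
$h_{(1)}t_l(a)\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}s_l(a)$ and be unital and
multiplicative, and the counit must satisfy
\[
\eps_l(1)=1,\qquad
\eps_l(hh')=\eps_l\big(h\,s_l\eps_l(h')\big)=\eps_l\big(h\,t_l\eps_l(h')\big).
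\]
A \emph{right bialgebroid} $(\calH,A_r,s_r,t_r,\Delta_r,\eps_r)$ is the mirror
notion, for the bimodule $b\cdot h\cdot b'=h\,t_r(b)s_r(b')$. Thus
$\Delta_rh=h^{(1)}\otimes h^{(2)}$ lies in the quotient of $\calH\otimes_k\calH$
by the relations $hs_r(b)\otimes h'=h\otimes h't_r(b)$, and
\begin{equation}
\label{right}
\Delta_r(s_r(b)h)=h^{(1)}\otimes s_r(b)h^{(2)},\qquad h^{(1)}s_r\eps_r(h^{(2)})=h.
\end{equation}
The counit axioms make $A_r$ a right $\calH$-module by
$b\cdot h=\eps_r(s_r(b)h)$.

\subsection{Hopf algebroids}
\begin{definition}[cf.\ \cite{BSz,KP}]
A \emph{Hopf algebroid} is an algebra $\calH$ carrying a left and a right
bialgebroid structure and a $k$-linear map $S:\calH\to\calH$, such that
\begin{enumerate}
\item[(H1)] $s_l\eps_lt_r=t_r$, \ $t_l\eps_ls_r=s_r$, \ $s_r\eps_rt_l=t_l$, \ $t_r\eps_rs_l=s_l$;
\item[(H2)] $(\Delta_l\otimes\id)\Delta_r=(\id\otimes\Delta_r)\Delta_l$ and
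$(\Delta_r\otimes\id)\Delta_l=(\id\otimes\Delta_l)\Delta_r$;
\item[(H3)] $S\big(t_l(a)\,h\,t_r(b)\big)=s_r(b)\,S(h)\,s_l(a)$;
\item[(H4)] $S(h_{(1)})h_{(2)}=s_r\eps_r(h)$ and $h^{(1)}S(h^{(2)})=s_l\eps_l(h)$.
\end{enumerate}
\end{definition}
By (H1) the injective maps $t_l$ and $s_r$ have the same image, so $t_l=s_r\theta$
for an anti-isomorphism $\theta:A_l\to A_r$, with inverse $\eps_ls_r$. Taking $h=1$
in (H4) gives $S(1)=1$.

\subsection{Modules and the Hopf-Galois map}
(cf.\ \cite{Sch98}) A left $\calH$-module is an $A_l$-bimodule through $s_l$ and
$t_l$. Left modules form a monoidal category under $\otimes_{A_l}$, with action
$h\cdot(m\otimes m')=h_{(1)}m\otimes h_{(2)}m'$. The unit object is $A_l$, with
$h\cdot a=\eps_l(hs_l(a))$, and we identify $a\otimes m=s_l(a)m$ and
$m\otimes a=t_l(a)m$. Both $\Delta_l$ and $\eps_l$ are $\calH$-linear. All of this
merely restates the left bialgebroid axioms.

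For a left module $M$, we also have the module $\calH\otimes_{A_r}M$, defined by
the relations $hs_r(b)\otimes m=h\otimes s_r(b)m$, with $\calH$ acting on the first
factor.

\begin{lemma}[cf.\ \cite{Sch00,BSz}]
\label{galois}
For every left $\calH$-module $M$, the Hopf-Galois map
\[
\beta:\calH\otimes_{A_r}M\to\calH\otimes_{A_l}M,\qquad
h\otimes m\mapsto h\cdot(1\otimes m)=h_{(1)}\otimes h_{(2)}m,
\]
is an isomorphism of $\calH$-modules.
\end{lemma}

\begin{proof}
The map is well defined since $t_l(a)\cdot(1\otimes m)=1\otimes t_l(a)m$, and it is
visibly $\calH$-linear. Put $\gamma(h\otimes m)=h^{(1)}\otimes S(h^{(2)})m$. By
(H3) this does not depend on the representative of $\Delta_rh$. By
\eqref{right}, $t_l=s_r\theta$ and (H3) it takes the same value on
$t_l(a)h\otimes m$ and $h\otimes s_l(a)m$. Now (H2), (H4) and counitality give
\begin{align*}
\beta\gamma(h\otimes m)&=h_{(1)}\otimes {h_{(2)}}^{(1)}S\big({h_{(2)}}^{(2)}\big)m
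 =h_{(1)}\otimes s_l\eps_l(h_{(2)})m=h\otimes m,\\
\gamma\beta(h\otimes m)&=h^{(1)}\otimes S\big({h^{(2)}}_{(1)}\big){h^{(2)}}_{(2)}m
 =h^{(1)}\otimes s_r\eps_r(h^{(2)})m=h\otimes m.
\end{align*}
Here (H2) is composed with $x\otimes y\otimes z\mapsto x\otimes yS(z)m$ and
$x\otimes y\otimes z\mapsto x\otimes S(y)zm$ respectively; both are well defined
by (H3).
\end{proof}

\section{The Cyclic Theory}

\subsection{The two complexes}
\label{sec:basic}
A cosimplicial $k$-module is \emph{para-cocyclic} if it is equipped with
endomorphisms $\tau_n$ in each degree $n\geq0$ such that, for $1\leq i\leq n$,
\begin{equation}
\label{para}
\begin{aligned}
\tau_n\delta_i&=\delta_{i-1}\tau_{n-1},&\qquad \tau_{n+1}\delta_0&=\delta_{n+1},\\
\tau_n\sigma_i&=\sigma_{i-1}\tau_{n+1},& \tau_n\sigma_0&=\sigma_n\tau_{n+1}^2,
\end{aligned}
\end{equation}
the right column being required for all $n\geq0$. It is \emph{cocyclic} if also
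$\tau_n^{n+1}=\id$. When the $\tau_n$ are invertible, its \emph{cyclic dual}
\cite{Con} is the same graded module with the operators
\[
d_0=\sigma_{n-1}\tau_n,\quad d_i=\sigma_{i-1}\ \ (1\leq i\leq n),\quad
s_i=\delta_i\ \ (0\leq i\leq n),\quad t_n=\tau_n^{-1}.
\]

Given a Hopf algebroid, define left $\calH$-modules by $C^0=C_0=A_l$ and
\[
C^n=\calH\otimes_{A_l}C^{n-1},\qquad C_n=\calH\otimes_{A_r}C_{n-1}.
\]
Lemma \ref{galois} gives $\calH$-linear isomorphisms $\varphi_n:C_n\to C^n$,
namely $\varphi_0=\id$ and
\[
\varphi_n(h\otimes x)=h\cdot\big(1\otimes\varphi_{n-1}(x)\big).
\]

\subsubsection{The cobar construction}
The module $C^n$ is the $n$-th tensor power of $\calH$ over $A_l$. The usual
cosimplicial structure of a coring with grouplike element $1$ is given on $C^n$ by
\[
\delta_0(w)=1\otimes w,\qquad \delta_{n+1}(w)=w\otimes1,
\]
and, for $1\leq i\leq n$, by the maps $\delta_i$ and $\sigma_{i-1}$ which apply
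$\Delta_l$ and $\eps_l$ to the $i$-th factor. In degree zero this means
$\delta_0=t_l$ and $\delta_1=s_l$. For $n\geq1$ put
\begin{equation}
\label{extra}
\sigma_{-1}:C^n\to C^{n-1},\qquad h\otimes w\mapsto S(h)\cdot w,
\end{equation}
which is well defined by (H3). The Connes-Moscovici operator is
$\tau_n:=\sigma_{-1}\delta_{n+1}$. Explicitly, $\tau_0=\eps_lSs_l$, $\tau_1=S$, and
\[
\tau_n(h^1\otimes\cdots\otimes h^n)=S(h^1)\cdot(h^2\otimes\cdots\otimes h^n\otimes1).
\]

\begin{theorem}[{\cite[\S2.1]{KP}}]
\label{cocyclic}
For every Hopf algebroid, $(C^\bull,\delta,\sigma,\tau)$ is para-cocyclic, and for
$n\geq1$
\[
\tau_n^{n+1}(h^1\otimes\cdots\otimes h^n)=S^2(h^1)\otimes\cdots\otimes S^2(h^n).
\]
It is cocyclic if and only if $S^2=\id$.
\end{theorem}

\subsubsection{The bar construction}
View $\calH$ as an $A_r$-ring through $s_r$. Then $C_\bull$ is the two-sided bar
construction of the right module $A_r$ and the left module $A_l$, hence a
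simplicial module. On $h^1\otimes\cdots\otimes h^n\otimes a$, the face $d_i$ with
$1\leq i\leq n$ lets $h^i$ act on its right neighbour, and $s_i$ with
$0\leq i\leq n$ inserts $1$ after the first $i$ factors. The remaining face is
\[
d_0(h\otimes x)=s_r\eps_r(h)\cdot x .
\]
Since $s_r(b)\cdot1=\theta^{-1}(b)$, the left $A_r$-module $A_l$ is free on $1$. We
may therefore take $a=1$ and drop it. This exhibits $C_n$ as the $n$-th tensor
power of $\calH$ over $A_r$, with $d_n$ multiplying $h^{n-1}$ on the right by
$t_l\eps_l(h^n)$. If $S$ is invertible, set $t_0=\tau_0^{-1}$ and
\begin{equation}
\label{tn}
t_n(h^1\otimes\cdots\otimes h^n)=
S^{-1}\big(h^1_{(2)}\cdots h^{n-1}_{(2)}h^n\big)\otimes h^1_{(1)}\otimes\cdots\otimes h^{n-1}_{(1)}.
\end{equation}

\begin{theorem}[{\cite[\S2.3]{KP}}]
\label{duality}
Let $S$ be invertible. Then all $\tau_n$ are invertible, the $t_n$ are well
defined, and $\varphi$ is an isomorphism from $(C_\bull,d,s,t)$ onto the cyclic
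dual of $C^\bull$. This dual is para-cyclic, and it is cyclic if and only if
$S^2=\id$.
\end{theorem}

\begin{remark}
\label{conventions}
In \cite{KP} the last face is written with $s_r\eps_rS^{-1}$ in place of
$t_l\eps_l$; the two agree by \eqref{counits} below. In degree zero we identify
$A_l$ with $A_r$ by $\theta$, as compatibility with $d_1$ dictates. Note that
Theorem \ref{cocyclic} does not require $S$ to be invertible.
\end{remark}

\subsection{The approach via the bar construction}
\label{sec:bar}
We begin with the overlap described in the introduction.

\begin{proposition}
\label{match}
On $C_n$ one has $\varphi d_i=\sigma_{i-1}\varphi$ (for $n\geq1$) and
$\varphi s_i=\delta_i\varphi$, for all $0\leq i\leq n$.
\end{proposition}

\begin{proof}
Regarding elements of $\calH$ as operators on $C^\bull$, we can write $\varphi$ as a word:
\[
\varphi_n(h^1\otimes\cdots\otimes h^n\otimes a)=h^1\delta_0\,h^2\delta_0\cdots h^n\delta_0\,(a).
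\]
Let $1\leq i\leq n$. The operators $\sigma_{i-1}$ and $\delta_i$ commute with
$\calH$, because $\eps_l$ and $\Delta_l$ are $\calH$-linear. Moreover,
\[
\sigma_0\delta_0=\id,\qquad \sigma_j\delta_0=\delta_0\sigma_{j-1},\qquad
\delta_j\delta_0=\delta_0\delta_{j-1}\qquad(j\geq1).
\]
Moving $\sigma_{i-1}$ to the right through the word therefore deletes the $i$-th
$\delta_0$, which is the effect of $d_i$. Moving $\delta_i$ to the right doubles
the $i$-th $\delta_0$, which is the effect of $s_i$. For $i=0$, the identity
$\varphi s_0=\delta_0\varphi$ holds by definition, and (H4) gives
\[
\sigma_{-1}\varphi(h\otimes x)=S(h_{(1)})h_{(2)}\cdot\varphi(x)
=s_r\eps_r(h)\cdot\varphi(x)=\varphi d_0(h\otimes x).\qedhere
\]
\end{proof}

The next step has nothing to do with Hopf algebroids.

\begin{lemma}[cf.\ \cite{DK}]
\label{overlap}
Let $X^\bull$ be a cosimplicial module with additional maps
$\sigma_{-1}:X^n\to X^{n-1}$, $n\geq1$. Suppose that the operators
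$d_i=\sigma_{i-1}$ and $s_i=\delta_i$ on $X^n$, $0\leq i\leq n$, satisfy the
simplicial identities. Then $\tau_n=\sigma_{-1}\delta_{n+1}$ makes $X^\bull$
para-cocyclic, and
\begin{equation}
\label{twomore}
\tau_n\sigma_0=\sigma_{-1}\tau_{n+1},\qquad \sigma_n\tau_{n+1}=\sigma_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The identities $d_0s_0=\id$, $d_0s_i=s_{i-1}d_0$ and $d_0d_{i+1}=d_id_0$ read, on $X^n$,
\[
\sigma_{-1}\delta_0=\id,\qquad
\sigma_{-1}\delta_i=\delta_{i-1}\sigma_{-1}\ \ (1\leq i\leq n),\qquad
\sigma_{-1}\sigma_i=\sigma_{i-1}\sigma_{-1}\ \ (0\leq i<n).
\]
The last coface is moved by the cosimplicial identities. For $0\leq i\leq n$ we get
\begin{align*}
\tau_n\delta_i&=\sigma_{-1}\delta_i\delta_n=
 \begin{cases}\delta_n&\text{if }i=0,\\ \delta_{i-1}\tau_{n-1}&\text{if }i\geq1,\end{cases}
 &&(n\geq1)\\
\tau_n\sigma_i&=\sigma_{-1}\sigma_i\delta_{n+2}=\sigma_{i-1}\tau_{n+1},&&(n\geq0)\\
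\sigma_n\tau_{n+1}&=\sigma_{-1}\sigma_{n+1}\delta_{n+2}=\sigma_{-1}.&&(n\geq0)
\end{align*}
These contain \eqref{twomore}, which in turn gives $\tau_n\sigma_0=\sigma_n\tau_{n+1}^2$.
\end{proof}

As $\varphi$ is bijective and $C_\bull$ is simplicial, Proposition \ref{match} shows
that Lemma \ref{overlap} applies to $C^\bull$. So $C^\bull$ is para-cocyclic, and we
are free to use its relations to compute.

\begin{lemma}
\label{rotate}
For $n\geq1$, $g\in\calH$, $w\in C^{n-1}$ and $v\in C^n$,
\begin{align}
\tau_n\big(g\cdot(1\otimes w)\big)&=w\otimes S(g),\label{rot1}\\
\tau_n(g\cdot v)&=\sigma_{-1}\big(v\otimes S(g)\big).\label{rot2}
\end{align}
\end{lemma}

\begin{proof}
Evaluated at $g$, the relation $\tau_2\delta_1=\delta_0\tau_1$ says
\begin{equation}
\label{KR}
S(g_{(1)})\cdot(g_{(2)}\otimes1)=1\otimes S(g).
\end{equation}
Applying the $\calH$-linear map $C^2\to C^n$, $h\otimes h'\mapsto(h\cdot w)\otimes h'$,
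gives \eqref{rot1}. Next, $z=g\cdot(1\otimes v)$ satisfies $\sigma_0z=g\cdot v$, and
$\tau_{n+1}z=v\otimes S(g)$ by \eqref{rot1}. Hence \eqref{rot2} is the relation
$\tau_n\sigma_0=\sigma_{-1}\tau_{n+1}$ evaluated at $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cocyclic}]
Only the powers of $\tau$ remain. For $n\geq1$ use the homogeneous coordinates
$[h^0,\ldots,h^n]:=S(h^0)\cdot(h^1\otimes\cdots\otimes h^n)$ of \cite{Cra,KP}. With
$g=S(h^0)$, equation \eqref{rot2} becomes
\[
\tau_n[h^0,h^1,\ldots,h^n]=[h^1,\ldots,h^n,S^2(h^0)].
\]
After $n+1$ steps each entry is back in its place, with $S^2$ applied once. Taking
$h^0=1$ gives the formula for $\tau_n^{n+1}$. In degree zero, the relation
$\tau_0\sigma_0=\sigma_0\tau_1^2$ reads $\tau_0\eps_l=\eps_lS^2$, and $\eps_l$ is
onto. Thus $S^2=\id$ implies $\tau_n^{n+1}=\id$ for all $n\geq0$. The converse
follows from $\tau_1=S$.
\end{proof}

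\begin{remark}
Equation \eqref{KR} is the identity postulated in \cite[Def.\ 2.1]{KR04}. Here it
comes from the identity $d_0s_1=s_0d_0$ of the bar construction. Likewise, the case
$n=1$ of \eqref{rot2} is $S(gh)=S(h)S(g)$.
\end{remark}

\subsection{Cyclic duality}
\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{duality}]
By Proposition \ref{match} and \eqref{twomore}, the bijection $\varphi$ carries the
faces and degeneracies of $C_\bull$ to those of the cyclic dual. The case of $d_0$
in degree one reads $\eps_lS=\eps_ls_r\eps_r$, so by (H1)
\begin{equation}
\label{counits}
t_l\eps_l=s_r\eps_rS^{-1},
\end{equation}
as announced in Remark \ref{conventions}.

Next we invert $\tau_n$. The case $n=1$ of \eqref{rot1} is $S(gt_l(a))=s_l(a)S(g)$,
whence $S^{-1}(s_l(a)g)=S^{-1}(g)t_l(a)$. For $n\geq1$, the map
\[
\rho:C^n\to C^n,\qquad w\otimes g\mapsto S^{-1}(g)\cdot(1\otimes w),
\]
is therefore well defined. It is onto by Lemma \ref{galois}, and $\tau_n\rho=\id$
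by \eqref{rot1}, so $\rho=\tau_n^{-1}$. The map $\tau_0$ is onto because
$\tau_0\eps_l=\eps_lS^2$, and injective because $\delta_0\tau_0=Ss_l$.

To compare with \eqref{tn}, apply the rule
$h\delta_0(w\otimes g)=h_{(1)}\delta_0(w)\otimes h_{(2)}g$ to the word for
$\varphi_n$, working from the right. For any representatives of the coproducts this gives
\[
\varphi_n(h^1\otimes\cdots\otimes h^n)=
\varphi_{n-1}\big(h^1_{(1)}\otimes\cdots\otimes h^{n-1}_{(1)}\big)\otimes
h^1_{(2)}\cdots h^{n-1}_{(2)}h^n .
\]
Applying $\rho$, we obtain $\varphi_n$ of the right hand side of \eqref{tn}. Hence
$t_n$ is well defined and equals $\varphi_n^{-1}\tau_n^{-1}\varphi_n$.

Finally, the para-cyclic relations in degree $n$ are, for $1\leq i\leq n$,
\[
d_it=td_{i-1},\qquad d_0t=d_n,\qquad s_it=ts_{i-1},\qquad s_0t=t^2s_n.
\]
With $t=\tau^{-1}$ they become $\tau\sigma_{i-1}=\sigma_{i-2}\tau$,
$\sigma_{-1}=\sigma_{n-1}\tau$, $\tau\delta_i=\delta_{i-1}\tau$ and
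$\tau^2\delta_0=\delta_n\tau$, all of which hold by \eqref{para} and
\eqref{twomore}. The criterion for cyclicity is that of Theorem \ref{cocyclic}.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Groups}
For $\calH=k[G]$, both $C_n$ and $C^n$ have the basis $G^n$, and
\[
\varphi(g_1,\ldots,g_n)=(g_1,\,g_1g_2,\,\ldots,\,g_1\cdots g_n).
\]
Think of a basis element $(x_1,\ldots,x_n)$ of $C^n$ as the tuple
$(1,x_1,\ldots,x_n)$, taken up to left translation. The shared operators repeat an
entry, or delete an entry other than the first. The bar construction adds the
deletion of the first entry, and the cobar construction adds copying the first
entry to the end. The composite of these two is the cyclic rotation.

\subsection{Left Hopf algebroids and coefficients}
The same argument gives the para-cocyclic structure of \cite[Thm.\ 1.1]{KK}. Let
$\calH$ be only a left bialgebroid, and put $A_r=A_l^\op$, $s_r=t_l$. Assume that
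$\beta$ is bijective for $M=\calH$; applying $-\otimes_\calH M$, it is then
bijective for every $M$. Write $h_+\otimes h_-=\beta^{-1}(h\otimes1)$. Let $N$ be a
right $\calH$-module which is also a left comodule over the coring $\calH$, for the
left $A_l$-action $a\cdot y=y\,t_l(a)$.

The map $y\otimes x\mapsto\varphi(x)\otimes y$ is a bijection from the bar
construction $N\otimes_{A_r}C_\bull$ to the cobar construction
$C^\bull\otimes_{A_l}N$, whose last coface is the coaction. The word argument of
Proposition \ref{match} does not involve $S$, so it again matches all operators
except $d_0$ and $\delta_{n+1}$. \emph{Define} $\sigma_{-1}$ by transporting $d_0$.
Since $h\otimes w=h_+\cdot(1\otimes h_-\cdot w)$, this gives
$\sigma_{-1}(h\otimes w\otimes y)=h_-\cdot w\otimes yh_+$. By Lemma \ref{overlap},
the cobar construction is para-cocyclic, with
\[
\tau_n(h\otimes w\otimes y)=h_-\cdot(w\otimes y_{(-1)})\otimes y_{(0)}h_+
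\qquad(n\geq1).
\]
This also explains why no Yetter-Drinfel'd condition is needed at this stage: the
action enters only $d_0$, the coaction only $\delta_{n+1}$, and no relation is
imposed between these two operators.

\end{document}
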